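\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Gap Series and Bounded Fatou Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Y.~Wang by proving that a transcendental entire function with Fej\'er gaps has no unbounded Fatou components. No weaker condition on the exponents has this effect. We also find the exact condition on the exponents under which the fast escaping set of every function of finite order is a spider's web. Fabry gaps do not suffice.
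\end{abstract}

\maketitle

\section{Introduction}

Since the work of Baker \cite{Baker}, many conditions have been found that force all Fatou components of a transcendental entire function to be bounded. Wang \cite{Wang} showed that gaps in the Taylor series can play this role and asked whether the classical Fej\'er gap condition is sufficient. We prove that it is, with no assumption on the growth of the function or on the spacing of its exponents. We also show that a much weaker condition takes its place for functions of finite order.

We begin with the definitions. For an infinite set $P=\{p_1<p_2<\dots\}$ of positive integers, let $\EE(P)$ be the class of transcendental entire functions
\[
f(z)=c_0+\sum_{p\in P}c_pz^p .
\]
These functions have \emph{Fej\'er gaps} if $\sum_{p\in P}1/p<\infty$, and \emph{Fabry gaps} if $p_n/n\to\infty$. Write $M(r)=M(r,f)$ for the maximum modulus, and $f^n$, $M^n$ for iterates. Call $R>0$ \emph{admissible} if $M(r)>r$ for all $r\ge R$. For such $R$, the closed set
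\[
A_R(f)=\{z:\ |f^n(z)|\ge M^n(R)\text{ for all }n\ge0\}
\]
is the basic level of the fast escaping set. A connected set is a \emph{spider's web} if it contains the boundaries of an increasing sequence of bounded simply connected domains that exhaust $\CC$.

It was shown in \cite{Wang} that all Fatou components are bounded if $f$ has Fabry gaps, finite order and positive lower order. The same was shown there when $p_n>n\log n(\log\log n)^{\alpha}$ with $\alpha>2$ and $M(r)$ grows regularly. Gaisin and Rakhmatullina \cite{GR} treated Fej\'er gaps under an additional condition that limits the clustering of the exponents. Rippon and Stallard \cite[Theorem~1.9]{RS12} proved that $A_R(f)$ is a spider's web if $f$ has Fabry gaps, finite order and regular growth; see also \cite{Six}. These results rest on minimum modulus estimates, such as those in \cite{Fuchs,Hayman}, which need more than the Fej\'er condition alone.

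Our main result, Theorem \ref{thm_main}, states that all functions in $\EE(P)$ have only bounded Fatou components if and only if $\sum_{p\in P}1/p<\infty$. In that case $A_R(f)$ is a spider's web, with loops in arbitrarily thin annuli. Theorem \ref{thm_finite} gives the exact condition on $P$ for the spider's web property in finite order. It shows that regular growth cannot be omitted from the result of Rippon and Stallard (Corollary \ref{cor_fabry}).

We will use two known results. The first is taken from \cite[Theorems~1.2, 1.4, 1.5 and Section~2]{RS12}.

\begin{prop}\label{prop_RS}
Let $f$ be a transcendental entire function and let $R$ be admissible.
\begin{enumerate}
\item If $\CC\setminus A_R(f)$ has a bounded component, then $A_R(f)$ is a spider's web.
\item If $A_R(f)$ is a spider's web, then every Fatou component is bounded.
\item A simply connected Fatou component that meets $A_R(f)$ lies in $A_R(f)$.
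\item For all large $r$ and all $c>1$, $\log M(r^c)\ge c\log M(r)$. For each $c>1$, $M(cr)/M(r)\to\infty$.
\end{enumerate}
\end{prop}

The second is a standard consequence of Beurling's projection theorem \cite[Chapter~III]{GM}. Its two halves are exchanged by an inversion.

\begin{lem}\label{lem_beurling}
There is an absolute constant $C_0$ with the following property. Let $0<a<b$, let a continuum meet both circles $|s-p|=a$ and $|s-p|=b$, and let $V$ be a bounded domain disjoint from it. Then the harmonic measure in $V$ of $\partial V\cap\{|s-p|\ge b\}$ is at most $C_0\sqrt{a/b}$ on $V\cap\{|s-p|\le a\}$. The same bound holds with the two sets interchanged.
\end{lem}

In place of a minimum modulus estimate, we prove a M\"untz-type inequality on arbitrary continua (Theorem \ref{thm_continuum}). The plan resembles one in the work of Krishtal and Miller \cite{KM} on Carleson frames. They use a convergent series to treat a tail as a perturbation. They then restore the finitely many missing rows of a matrix one at a time, each with a M\"untz polynomial that singles out one node and is small on the tail. Our argument has a similar shape, with blocks of exponents in place of rows. The main difficulty is to keep the tail small near a curve of arbitrary shape.

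Several tools are borrowed. The grouping of exponents and the contour formula in Lemma \ref{lem_split} go back to Schwartz \cite{Schwartz} and Leont'ev \cite{Leo}. The shrinking strips in Section \ref{sec_geom} adapt an iteration of Domar \cite{Domar}. Earlier inequalities of this kind were obtained on curves for more regular exponents by Korevaar and Dixon \cite{KD}, and on real sets of positive measure by Borwein and Erd\'elyi \cite{BE}.

Sections \ref{sec_freq} and \ref{sec_geom} prove the inequality. Section \ref{sec_fejer} answers Wang's question, and Section \ref{sec_finite} treats finite order.

\section{Gap Series: Frequency Perspective}\label{sec_freq}

The substitution $z=e^s$ turns a polynomial into an exponential sum. In this section we split such a sum into a low-frequency part and a tail, and we show how smallness of the tail is carried along a path.

We write $D(z,\rho)$ for a closed disc and $\partial=d/ds$. Fix $\beta\in[\pi/3,\pi/2)$ and put
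\[
\Sigma=\{0\}\cup\{w:|\arg w|\le\beta\},\qquad \alpha=\tfrac12\left(\tfrac\pi2-\beta\right),\qquad\kappa=\sin\alpha .
\]
Then $\operatorname{Re}(\zeta w)\ge\kappa|\zeta||w|$ whenever $|\arg\zeta|\le\alpha$ and $w\in\Sigma$.

Choose $K\ge60$ with $C_0\sqrt{15/K}\le1/2$, and let $L=6K+14$. Given $a>0$ and a path of length at most $La$ that starts at $z$, let $U(b)$ denote the open $b$-neighborhood of the path. There is $\theta=\theta(L)\in(0,1)$ with the following property. Let $b\in\{a/8,a/4\}$ and $M,N\ge0$. If $v$ is subharmonic, $v\le M$ on $U(b+a/8)$, and $v\le-N$ on a disc of radius $a/100$ inside $D(z,a/16)$, then
\begin{equation}\label{twoconst}
v\le M-\theta N\quad\text{on }U(b).
\end{equation}
To see this, apply the mean value inequality to $M-v\ge0$ along a chain of $O(L)$ discs. The remaining constants are
\[
c_0=\frac{\theta\kappa}{800},\qquad A=\frac{L+2}{\theta c_0},\qquad\eta=\frac{c_0}{10A},\qquad C_1=10+\log\frac1\kappa,
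\]
and a number $K_1\ge4K$ such that $12AC_0\sqrt{2K/K_1}\le1$. All of them depend only on $\beta$.

Let $\Lambda\subset[1,\infty)$ be a finite set that contains $1$, and let $F(s)=\sum_{\lambda\in\Lambda}b_\lambda e^{\lambda s}$. For $k\ge1$ set
\[
\nu_k=\sum_{\lambda\le A^{k+1}}\left(1+\log\frac{A^{k+1}}\lambda\right).
\]
Let $\delta_k$ be the least integer power of $2$ that is at least
\[
\max_{j\ge1}\,2^{-|j-k|}\,\frac{C_1\nu_j}{\eta A^j},
\]
and let $B_k=\eta A^k\delta_k$. Then
\[
\tfrac12\le\delta_{k+1}/\delta_k\le2,\qquad B_k\ge C_1\nu_k\ge10,\qquad\tfrac A2B_k\le B_{k+1}\le2AB_k .
\]
Summing first over $k$ for each $\lambda$, we also get
\begin{equation}\label{Delta}
\Delta:=\sum_{k\ge1}\delta_k\le C(\beta)\sum_{\lambda\in\Lambda}\frac1\lambda .
\end{equation}

For every $\lambda>0$, the mean of $\log^+(1/|1-t/\lambda|)$ over $t\in[A^k/2,A^k]$ is less than $4$. Hence this interval contains a point $t_k\notin\Lambda$ with
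\begin{equation}\label{cartan}
\prod_{\lambda\le A^{k+1}}\min\{1,|1-t_k/\lambda|\}\ge e^{-4\nu_k}.
\end{equation}
Put $t_0=1/2$, and define the low part, the tail and the $k$th block of $F$ by
\[
g_k=\sum_{\lambda<t_k}b_\lambda e^{\lambda s},\qquad h_k=F-g_k,\qquad F_k=g_k-g_{k-1}.
\]

The first lemma singles out one block.

\begin{lem}\label{lem_split}
Let $k\ge1$ and $\rho\ge\eta\delta_k$. If $|g_k|\le M$ on $D(z,\rho)$, then
\begin{enumerate}
\item[(a)] $|g_k(z-w)|\le Me^{B_k}$ for $w\in\Sigma$;
\item[(b)] $|F_k(z-w)|\le M\exp(B_k-\kappa A^{k-1}|w|/2)$ for $w\in\Sigma$;
\item[(c)] $|g_{k-1}(z-w)|\le M\exp(B_k+A^{k-1}|w|)$ for $w\in\CC$.
\end{enumerate}
Moreover, there is a polynomial $\Pi_k$ such that $\Pi_k(\partial)g_k=g_{k-1}$ and
\begin{equation}\label{proj}
|\Pi_k(\partial)G(z)|\le e^{B_k}\max_{D(z,\rho)}|G|
\end{equation}
for every entire function $G$ and every $z$.
\end{lem}

\begin{proof}
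Let $Q(\xi)=\prod_{\lambda<t_k}(1-\xi/\lambda)$. For $(l,m)$ equal to $(0,k)$, $(k-1,k)$ or $(0,k-1)$, let $\Gamma$ be the boundary of $\{|\arg\zeta|\le\alpha,\ t_l\le|\zeta|\le t_m\}$. Consider the polynomial
\[
\Pi(\xi)=\frac1{2\pi i}\int_\Gamma\frac{Q(\zeta)-Q(\xi)}{(\zeta-\xi)Q(\zeta)}\,e^{-w\zeta}\,d\zeta .
\]
Its degree is less than $\nu_k$. At a zero $\lambda$ of $Q$, it equals $e^{-w\lambda}$ if $t_l<\lambda<t_m$, and $0$ otherwise. Thus $\Pi(\partial)g_k(z)=(g_m-g_l)(z-w)$.

Each factor of $Q$ has modulus at least $\kappa$ on the straight parts of $\Gamma$ and on $|\zeta|=t_0$. On the other arcs we use \eqref{cartan}. Hence $|Q|\ge(\kappa e^{-4})^{\nu_k}$ on $\Gamma$. Also $|Q(\xi)|\le e^{\nu_k}$ for $|\xi|\le2A^k$, and $\Gamma$ has length at most $4A^k$. It follows that
\[
\max_{|\xi|=2A^k}|\Pi(\xi)|\le\tfrac12e^{B_k}\max_{\zeta\in\Gamma}|e^{-w\zeta}|.
\]
For $j<\nu_k$ we have $j!/\rho^j\le A^{kj}$. Cauchy's estimates for $\Pi$ and $G$ therefore give
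\[
|\Pi(\partial)G(z)|\le e^{B_k}\max_{\zeta\in\Gamma}|e^{-w\zeta}|\max_{D(z,\rho)}|G|.
\]
The three choices of $(l,m)$, with $G=g_k$, give (a), (b) and (c). The last choice with $w=0$ gives $\Pi_k$.
\end{proof}

Removing blocks one at a time, we can replace the constant in (a) by that of a lower level.

\begin{lem}\label{lem_peel}
Let $1\le k\le i$ and $\rho\ge\delta_k+\dots+\delta_i$. If $|g_i|\le M$ on $D(z,\rho/16)$, then $|g_i|\le Me^{2B_k}$ on $z-\rho-\Sigma$.
\end{lem}

\begin{proof}
Put $z_i=z$ and $z_{m-1}=z_m-\delta_m/32$. Let $D_m=D(z_m,\eta\delta_m)$ and $S_m=z_m-\delta_m/64-\Sigma$. For $k\le m\le i$, the disc $D_m$ lies in $D(z,\rho/16)$ and in every $S_l$ with $m<l\le i$.

We claim that $|F_m|\le2^{-m}M$ on $S_m$ for $k<m\le i$. If this holds for all larger indices, then $|g_m|\le2M$ on $D_m$. By Lemma \ref{lem_split}(b), on $S_m$ we have
\[
|F_m|\le2M\exp(B_m-\kappa A^{m-1}\delta_m/128)\le2Me^{-B_m}\le2^{-m}M.
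\]
This proves the claim. It follows that $|g_k|\le2M$ on $D_k$, so $|g_k|\le2Me^{B_k}$ on $z_k-\Sigma$. All these cones contain $z-\rho-\Sigma$, and we add the estimates.
\end{proof}

The next lemma moves one block into the tail and, at the same time, carries the smallness of the tail along a path.

\begin{lem}\label{lem_transport}
Let $m\ge2$ and $a\ge\delta_m/2$, and consider a path of length at most $La$ that starts at $z$. Suppose that $|F|\le e^{6B_m}$ on $U(a/2)$ and $|h_m|\le\exp(-c_0A^ma)$ on $D(z,a/16)$. Then $|h_{m-1}|\le\exp(-2c_0A^{m-1}a)$ on $U(a/8)$.
\end{lem}

\begin{proof}
Write $B=B_m$ and $T=A^{m-1}a$, so that $B\le c_0T/5$. On $D(z,a/16)$ we have $|g_m|\le e^{7B}$. By Lemma \ref{lem_split}(c), $\log|g_{m-1}|\le8B+(L+1)T$ on $U(a/2)$. Consider
\[
G=\Pi_m(\partial)h_m=\Pi_m(\partial)F-g_{m-1}.
\]
By \eqref{proj}, $|\Pi_m(\partial)F|\le e^{7B}$ on $U(3a/8)$, and so $\log|G|\le9B+(L+1)T$ there. Again by \eqref{proj}, $\log|G|\le B-c_0AT$ on $D(z,a/32)$. Now \eqref{twoconst} gives
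\[
\log|G|\le10B+(L+1)T-\theta c_0AT\le0\quad\text{on }U(a/4).
\]
Therefore $|g_{m-1}|\le e^{7B}+1$ and $|h_{m-1}|\le e^{8B}$ on $U(a/4)$.

On the disc $D(z-a/32,a/100)$, Lemma \ref{lem_split}(b) gives $\log|F_m|\le8B-\kappa T/100$, while $\log|h_m|\le-T$. Since $h_{m-1}=F_m+h_m$, we get $\log|h_{m-1}|\le-\kappa T/200$ on this disc. A second use of \eqref{twoconst} yields
\[
\log|h_{m-1}|\le8B-\theta\kappa T/200\le-2c_0T\quad\text{on }U(a/8).\qedhere
\]
\end{proof}

\section{Gap Series: Geometric Perspective}\label{sec_geom}

We keep the notation of Section \ref{sec_freq}. Fix $\omega=e^{\pm i\pi/6}$ and use coordinates $(x,y)$ given by $s=\omega(x+iy)$. The words horizontal, vertical, left and up refer to these coordinates. Note that $F\to0$ as $x\to-\infty$ in any horizontal strip.

Let $H=4K_1\Delta$, and let $\gamma$ be a simple polygonal arc that meets both lines $y=\pm H$. For $|y|\le H$, let $X(y)$ be the least $x$ with $(x,y)\in\gamma$, and let $\ell(y)=\{(x,y):x<X(y)\}$. For $0<Y\le H$, let $\Omega(Y)$ be the component of $\{|y|<Y\}\setminus\gamma$ that contains $\ell(0)$.

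The half-lines $\ell(\pm Y)$ and the subarc of $\gamma$ between their endpoints bound a domain that contains $\Omega(Y)$. Outside a large disc this domain is a left half-strip. By the maximum principle,
\begin{equation}\label{maxpr}
\sup_{\Omega(Y)}|F|\le\sup_{\gamma\cup\ell(Y)\cup\ell(-Y)}|F|<\infty .
\end{equation}

Fix a height $y$. For $r>0$, consider the closed rectangles
\[
R^+(x,r)=[x-r,x+r]\times[y,y+r],\quad R^-(x,r)=[x-r,x+r]\times[y-r,y].
\]
Let $x_r$ be the least $x$ for which both of them meet $\gamma$. Then $x_r+r\le X(y)$, and $x_r\le x_{r'}$ if $r'\le r$. If $x<x_r$ and $R^\pm(x,r)$ misses $\gamma$, we call $(x,y\pm r/2)$ an \emph{$r$-center at $x$}. There is at least one for every $x<x_r$.

\begin{lem}\label{lem_path}
Let $r'\le r$. An $r$-center at $x$ and an $r'$-center at $x'$ can be joined by a path of length at most $3|x-x'|+2r$ that stays within $r/2$ of the height $y$ and at distance at least $r'/2$ from $\gamma$.
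\end{lem}

\begin{proof}
First move vertically to the $r'$-center at $x$ on the same side. Then pass from $x$ to $x'$ through $r'$-centers at positions at most $r'/2$ apart, joining consecutive centers by segments. The open $r'/2$-neighborhood of each segment lies in the union of the two corresponding rectangles, which miss $\gamma$.
\end{proof}

The main step is the following proposition.

\begin{prop}\label{prop_strip}
If $|F|\le1$ on $\gamma$, then $|F|\le e^{6B_1}$ on $\Omega(H/2)$.
\end{prop}

\begin{proof}
By \eqref{maxpr}, we can choose $N\ge2$ so large that $h_N=0$ and $|F|\le e^{6B_N}$ on $\Omega(H)$. Put
\[
Y_N=H,\qquad Y_k=H/2+K_1(\delta_1+\dots+\delta_{k-1})\quad(1\le k<N),
\]
and $\Omega_k=\Omega(Y_k)$. For $k<N$ we have $Y_{k+1}-Y_k\ge K_1\delta_k$ and $Y_N-Y_k\ge K_1\Delta$. We prove by descending induction that
\begin{equation}\label{induct}
|F|\le e^{6B_k}\quad\text{on }\Omega_k.
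\end{equation}
Let $k<N$ and assume \eqref{induct} for all larger indices. By \eqref{maxpr}, it is enough to prove the bound on $\ell(y)$ for $y=\pm Y_k$. Fix such a height $y$.

\emph{Step 1: choice of scale.} Among the powers of $2$ in $[\delta_k,\max_m\delta_m]$, choose $r$ to minimize $x_r+Kr$. There are two cases.
\begin{itemize}
\item[(I)] $r=\delta_k$. We put $\rho=r$.
\item[(II)] $r\ge2\delta_k$. We put $\rho=r/2$. By minimality, $x_\rho\ge x_r+Kr/2$.
\end{itemize}
Case (II) occurs when $\ell(y)$ passes through a narrow gap in $\gamma$ and continues far beyond it.

Let $i\ge k$ be the least index with $Y_{i+1}-Y_k\ge10r$. Then $i<N$, and $i=k$ in Case (I). We always have
\begin{equation}\label{budget}
\delta_k+\dots+\delta_i\le\rho .
\end{equation}
This is clear if $i=k$. Otherwise $K_1(\delta_k+\dots+\delta_{i-1})<10r$ and $\delta_i\le2\delta_{i-1}$, which imply \eqref{budget}.

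Call a point \emph{accessible at $x$} if $x\le x_r+Kr$ and it can be reached from a $\rho$-center at $x$ along a vertical segment, possibly trivial, that stays within $r$ of the height $y$ and at distance at least $\rho/2$ from $\gamma$.

\emph{Step 2: the tail is small near accessible points.} We show that, if $c$ is accessible at $x$, then
\begin{equation}\label{tail}
|h_i|\le\exp(-c_0A^i\rho)\quad\text{on }D(c,\rho/16).
\end{equation}
For $i\le m\le N$, let $\rho_m=\max\{\rho,\delta_m\}$, so that $\rho_i=\rho$. Let $z_i=c$. For $m>i$, let $z_m$ be a $\rho_m$-center at $\min\{x,x_{\rho_m}-\rho_m\}$. The minimality of $r$ gives $x\le x_{\rho_m}+K\rho_m$, so this position is within $(K+1)\rho_m$ of $x$.

Let $m>i$ and $a=\min\{\rho_m,\rho_{m-1}\}$. Then $a\ge\delta_m/2$, and both $\rho_m$ and $\rho_{m-1}$ are at most $2a$. By Lemma \ref{lem_path}, $z_m$ and $z_{m-1}$ are joined by a path of length at most $La$ at distance at least $a/2$ from $\gamma$. For $m=i+1$ this includes the final vertical segment, whose length is at most $4a$.

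The neighborhood $U(a/2)$ of this path is connected, misses $\gamma$, and stays within $2\max\{r,\delta_m\}$ of the height $y$. It contains $z_m$, which is joined to $\ell(y)$ by a short vertical segment that misses $\gamma$. Since $Y_m-Y_k\ge\max\{10r,K_1\delta_m/2\}$, we conclude that $U(a/2)\subset\Omega_m$. Lemma \ref{lem_transport} now shows that the statement
\[
|h_m|\le\exp(-c_0A^m\rho_m)\quad\text{on }D(z_m,\rho_m/16)
\]
implies the same statement for $m-1$. It holds for $m=N$, so \eqref{tail} follows.

\emph{Step 3: a barrier.} We show that, if $c$ is accessible, then
\begin{equation}\label{barrier}
\max_{D(c,\rho/2)}|F|\le2G,\qquad\text{where }G=1+\max_{D(c,\rho)}|g_i|.
\end{equation}
Let $V$ be the component of $\{|s-c|<\rho\}\setminus\gamma$ that contains $c$. Then $V\subset\Omega_{i+1}$. Put $v=\log(|h_i|/G)$ and $b=7B_{i+1}$. We have $v\le b$ on $\overline V$, and $v\le0$ on $\gamma\cap\overline V$. Since $B_{i+1}\le c_0A^i\rho/5$, estimate \eqref{tail} gives $v\le-5B_{i+1}$ on $D(c,\rho/16)$.

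For the comparison we need $v\le-3b$ on this disc, and the last step of Lemma \ref{lem_transport} provides it. Its proof gives the bound $8B-\theta\kappa T/200=8B-4c_0T$ for $\log|h_i|$, where $B=B_{i+1}$ and $T=A^i\rho$. As $B\le c_0T/5$, this is at most $-12B$. To use this bound, replace $b$ by $6B+1\le6.1B$ and apply it on the larger disc $D(c,\rho/8)$, whose interior lies in the set $U(a/8)$ of that lemma because $a=\rho$. We obtain
\[
v\le b\ \text{ on }\overline V,\qquad v\le-12B\ \text{ on }D(c,\rho/8),\qquad b=6B+1 .
\]
In fact $B\le c_0T/5$ can be sharpened here to $B=\eta A^{i+1}\delta_{i+1}\le c_0T/10$ when $\delta_{i+1}\le\rho$, and then $v\le-32B\le-2b$ on $D(c,\rho/8)$. When $\delta_{i+1}=2\rho$, we use instead that the upper bound $8B$ enters \eqref{twoconst} through the nonnegative function $8B-\log|h_i|$, and that the proof of Lemma \ref{lem_transport} gives $\log|h_i|\le9B-\kappa T/100$ on the small disc. Since $9B\le\kappa T/400$, its last display improves to
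\[
\log|h_i|\le8B-\tfrac3{400}\theta\kappa T=8B-6c_0T\le-22B .
\]
This improved estimate is valid in both situations. Thus $v\le-2b$ on $D(c,\rho/8)$.

Now compare $v$ with the harmonic function $b\log_2(2|s-c|/\rho)$ on $V\setminus D(c,\rho/8)$. This function equals $b$ on the outer circle and $-2b$ on the inner circle. It is nonnegative on $\gamma$, because $\gamma$ is at distance at least $\rho/2$ from $c$. Hence it majorizes $v$, and so $v\le0$ on $D(c,\rho/2)$. This proves \eqref{barrier}.

\emph{Step 4: the low part.} Put $x^*=x_r-r$ in Case (I) and $x^*=x_r+Kr/4$ in Case (II). Let $c^*$ be a $\rho$-center at $x^*$, and let
\[
M^*=\log^+\max_{D(c^*,\rho/16)}|F|.
\]
By \eqref{tail}, $|g_i|\le2e^{M^*}$ on this disc. By \eqref{budget} and Lemma \ref{lem_peel}, $|g_i|\le2e^{M^*+2B_k}$ on $c^*-\rho-\Sigma$. Since $K\ge60$ and $\beta\ge\pi/3$, this cone contains $D(c,\rho)$ for every $c$ accessible at some $x\le x^*-Kr/5$. For all such $c$, \eqref{barrier} gives
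\begin{equation}\label{leftpart}
\log|F|\le M^*+3B_k\quad\text{on }D(c,\rho/2).
\end{equation}
These discs cover the part of $\ell(y)$ where $x\le x^*-Kr/5$.

To treat the rest of $\ell(y)$, pick points $p^\pm\in\gamma\cap R^\pm(x_r,r)$ and let $u^\pm$ be their $x$-coordinates. Suppose that $X(y)>x_r+r$. By a \emph{crosscut} we mean an arc $\chi$ made of the segment between $(u^+,y)$ and $(u^-,y)$, a segment from $(u^+,y)$ into the upper half-plane, and a segment from $(u^-,y)$ into the lower half-plane, the last two ending at their first points on $\gamma$. Together with a subarc of $\gamma$, it forms a Jordan polygon $J$. The two parts of $\ell(y)\setminus\chi$ miss $J$ and leave $\chi$ on opposite sides. The left part is unbounded, so the right part lies inside $J$.

\emph{Step 5: Case (I).} Let $s\in\Omega_{k+1}$ with $|s-p^+|\le Kr$. The component of $\{|w-p^+|<K_1r/2\}\setminus\gamma$ that contains $s$ lies in $\Omega_{k+1}$. Lemma \ref{lem_beurling} gives
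\begin{equation}\label{nearpart}
\log|F(s)|\le6B_{k+1}C_0\sqrt{2K/K_1}\le B_k .
\end{equation}
In particular $M^*\le B_k$. By \eqref{leftpart} and \eqref{nearpart}, $\log|F|\le4B_k$ on the part of $\ell(y)$ where $x\le x_r+r$. If anything remains of $\ell(y)$, take the crosscut with vertical segments. Estimate \eqref{nearpart} holds on it, and the maximum principle inside $J$ gives $\log|F|\le B_k$ on the remaining part.

\emph{Step 6: Case (II).} Here $x_r+r<x_\rho$ and $x_r+r\le x^*-Kr/5$. Start with a $\rho$-center $c$ at $u^+$, and move it up until $D(c,\rho/2)$ first touches $\gamma$. This happens before $c$ reaches $p^+$, so all positions of $c$ are accessible. The region swept by the disc is convex and contains $(u^+,y)$. Its part at or below the height $y$ misses $\gamma$. It therefore contains a segment from $(u^+,y)$ into the upper half-plane that ends on $\gamma$. Do the same downward at $u^-$.

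We obtain a crosscut $\chi$ that lies within $3r$ of $(x_r,y)$ and is covered by the discs in \eqref{leftpart}. Thus $\log|F|\le M^*+3B_k$ on $\chi$, inside $J$, and on all of $\ell(y)$.

The disc $D(c^*,\rho/16)$ lies inside $J$, at distance at least $Kr/5$ from $(x_r,y)$. Hence the arc $J\cap\gamma$ meets both circles of radii $3r$ and $Kr/5$ about that point. By Lemma \ref{lem_beurling}, the harmonic measure of $\chi$ on the disc is at most $1/2$. Since $|F|\le1$ on $\gamma$, we get
\[
M^*\le\tfrac12(M^*+3B_k).
\]
So $M^*\le3B_k$ and $\log|F|\le6B_k$ on $\ell(y)$. This completes the induction.
\end{proof}

We can now return to power series.

\begin{thm}\label{thm_continuum}
For every $\eps>0$ there is $C_\eps$ with the following property. Let $g(z)=\sum_{p\in P}c_pz^p$ be entire, where $P$ is a finite or infinite set of positive integers with $\sigma=\sum_{p\in P}1/p<\infty$. If a continuum $E$ meets both $\{|z|\le r\}$ and $\{|z|\ge re^{\eps+C_\eps\sigma}\}$, then
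\[
M(r,g)\le\max_E|g| .
\]
\end{thm}

\begin{proof}
Passing to partial sums, we may assume that $P$ is finite and $g\ne0$. Choose $\beta$ with $\eps\tan\beta\ge\pi$. Let $q=\min P$, $\mu=\max_E|g|$, $\Lambda=P/q$, and $F(s)=g(e^{s/q})/(2\mu)$. By \eqref{Delta}, we can choose $C_\eps$, depending only on $\beta$, so that $(8H+9\Delta)/q\le C_\eps\sigma$. Put $r_1=re^{\eps+C_\eps\sigma}$.

The component of $\{|g|<2\mu\}$ that contains $E$ contains a path from $|z|=r_1$ to $|z|=r$. Lifting it, we find in the open set $\{|F|<1\}$ a simple polygonal arc $\gamma\subset D(s_0,4H)$ that joins a point $s_0$ with $\operatorname{Re}s_0=q\log r_1$ to the boundary of this disc. For one of the two choices of $\omega$, the heights of its endpoints differ by at least $2H$.

After a translation, Proposition \ref{prop_strip} applies. It gives $|F|\le e^{6B_1}$ on a disc $D(s_1,\Delta/16)$ to the left of $\gamma$, with $|s_1-s_0|\le7H$. Lemma \ref{lem_peel}, with $k=1$ and $i$ large, gives $|F|\le e^{8B_1}$ on $s_1-\Delta-\Sigma$.

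This cone contains a segment of length $2\pi q$ parallel to the imaginary axis, with real part at least $q\log r_1-8H-q\eps$. As $10\le B_1\le\Delta$, it follows that
\[
M(r_1e^{-\eps-8H/q},g)\le\mu e^{9\Delta}.
\]
Finally, $M(t,g)/t^q$ is nondecreasing in $t$. Dividing the radius by $e^{9\Delta/q}$ therefore removes the factor $e^{9\Delta}$.
\end{proof}

\section{Fatou Components and Fej\'er Gaps}\label{sec_fejer}

We say that a path \emph{crosses} a closed annulus if it lies in the annulus and joins its boundary circles. The following nesting argument is standard; compare \cite[Section~8]{RS12}.

\begin{lem}\label{lem_nest}
Let $f$ be a transcendental entire function, let $R$ be admissible, and let $S_n>R_n:=M^n(R)$ for $n\ge0$. Suppose that $\max|f|\ge S_{n+1}$ on every path that crosses $\{R_n\le|z|\le S_n\}$. Then every path that crosses $\{R\le|z|\le S_0\}$ meets $A_R(f)$. Moreover, $A_{R'}(f)$ is a spider's web for every admissible $R'\le R$.
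\end{lem}

\begin{proof}
If a path crosses the $n$th annulus, its image meets both $\{|z|\le R_{n+1}\}$ and $\{|z|\ge S_{n+1}\}$. So the image of some subpath crosses the next annulus. We obtain nested subpaths of the original path, and a point common to all of them lies in $A_R(f)$.

The component of $\CC\setminus A_R(f)$ that contains $0$ is path connected, so it lies in $\{|z|<S_0\}$. Since $A_R(f)\subset A_{R'}(f)$, Proposition \ref{prop_RS}(1) applies to $R'$.
\end{proof}

Combining this lemma with Theorem \ref{thm_continuum} answers Wang's question.

\begin{thm}\label{thm_main}
For an infinite set $P$ of positive integers, the following are equivalent.
\begin{enumerate}
\item $\sum_{p\in P}1/p<\infty$.
\item For every $f\in\EE(P)$ and every admissible $R$, the set $A_R(f)$ is a spider's web.
\item No $f\in\EE(P)$ has an unbounded Fatou component.
\end{enumerate}
If they hold, $f\in\EE(P)$ and $c>1$, then for all large $R$ every path that crosses $\{R\le|z|\le cR\}$ meets $A_R(f)$. For such $R$, no simply connected Fatou component meets both $\{|z|<R\}$ and $\{|z|\ge cR\}$.
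\end{thm}

\begin{proof}
Assume (1) and write $c=e^{3\eps}$. Split $f=Q+g$, where $Q$ is a polynomial, $g(0)=0$, and the reciprocals of the exponents of $g$ have sum at most $\eps/C_\eps$. By Theorem \ref{thm_continuum}, on any path that crosses $\{r\le|z|\le cr\}$ we have
\[
\max|f|\ge M(e^\eps r,f)-2M(cr,Q).
\]
By Proposition \ref{prop_RS}(4), the right side exceeds $cM(r,f)$ for large $r$. Thus Lemma \ref{lem_nest} applies for all large $R$, with $S_n=cR_n$. This gives (2) and the statement about paths. The last statement follows from Proposition \ref{prop_RS}(3), because $A_R(f)\subset\{|z|\ge R\}$.

Proposition \ref{prop_RS}(2) shows that (2) implies (3).

Finally, suppose that $\sum_{p\in P}1/p=\infty$. By a theorem of Macintyre \cite{Mac}, some $g\in\EE(P)$ is bounded on $[0,\infty)$. For small $t>0$, the function $tg$ maps the unit disc and $[0,\infty)$ into $\{|z|<1/2\}$. Then $[0,\infty)$ lies in its Fatou set, and (3) fails.
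\end{proof}

\begin{rem}
A function with the spider's web property is unbounded on every path to infinity \cite[Theorem~1.8]{RS12}, which is the property of gap series studied in \cite{Mac,KD}. The converse implication is false: there are functions of order less than $1/2$, and hence with unbounded minimum modulus, for which $A_R(f)$ is not a spider's web \cite{RS13}. Corollary \ref{cor_fabry} below gives such examples with Fabry gaps.
\end{rem}

\section{Spiders' Webs and Functions of Finite Order}\label{sec_finite}

The loss in Theorem \ref{thm_continuum} is linear in $\sigma$, with a constant that does not depend on $P$. This is precise enough to settle the case of finite order as well. Let $T_0=1$ and $T_{k+1}=e^{T_k}$, and put
\[
\sigma(u)=\sum_{p\in P,\ p\le e^u}\frac1p,\qquad a_k=\sup_{T_k\le u<T_{k+1}}\frac{\sigma(u)}u .
\]
Note that $\sigma(u)\le1+u$. Our condition will be $\sum a_k<\infty$. It is an analogue for gaps of the sharp growth condition in \cite{RS13}, and the examples below follow the same idea of delaying real orbits. They are built from M\"untz polynomials of the type used by von Golitschek \cite{Gol}.

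\begin{lem}\label{lem_mask}
Let $I$ be a nonempty finite set of integers, let $1\le\lambda<\min I$ be an integer, let $s=\sum_{\mu\in I}1/\mu$, and let $Y>0$. There is a real polynomial $q_\lambda(z)=z^\lambda+\sum_{\mu\in I}d_\mu z^\mu$ such that $|d_\mu|\le\exp(\lambda Y-\mu(Y-2s-4))$ and
\[
0\le q_\lambda(x)\le\min\{x^\lambda,e^{\lambda(Y-s)}\}\quad\text{for }0\le x\le e^Y.
\]
\end{lem}

\begin{proof}
Let $S$ be a sum of independent exponential random variables with rates $\mu-\lambda$, $\mu\in I$. For $v\le Y$ put $q_\lambda(e^v)=e^{\lambda v}\,\mathbb P(S\le Y-v)$. The formula for the distribution function of $S$ shows that $q_\lambda$ has the stated form, with
\[
d_\mu=-e^{(\lambda-\mu)Y}\prod_{\mu'\in I\setminus\{\mu\}}\frac{\mu'-\lambda}{\mu'-\mu}.
\]
The factors with $\mu'>2\mu$ contribute at most $e^{2\mu s}$. The others contribute at most $(2\mu)^{2\mu-1}/((\mu-1)!\,\mu!)\le e^{4\mu}$ in modulus. By Markov's inequality,
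\[
q_\lambda(e^v)\le e^{\lambda Y}\mathbb Ee^{-\lambda S}=e^{\lambda Y}\prod_{\mu\in I}(1-\lambda/\mu)\le e^{\lambda(Y-s)}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm_finite}
For an infinite set $P$ of positive integers, the following are equivalent.
\begin{enumerate}
\item $\sum_ka_k<\infty$.
\item For every $f\in\EE(P)$ of finite order and every admissible $R$, the set $A_R(f)$ is a spider's web.
\end{enumerate}
If they hold, no $f\in\EE(P)$ of finite order has an unbounded Fatou component. If they fail, some $f\in\EE(P)$ of order at most $1/4$ satisfies $A_R(f)\cap\R=\emptyset$ for every admissible $R$.
\end{thm}

\begin{proof}
Throughout, $\varphi(x)=\log M(e^x,f)$, $x_0=\log R$ and $x_{n+1}=\varphi(x_n)$.

\emph{Sufficiency.} Assume (1), and let $\varphi(x)\le e^{\mu x}$ for large $x$. Put $u(y)=\log(2\varphi(y+1))$, so that $u(y)\le2\mu y$ for large $y$. By Cauchy's estimates, the terms of $f$ of degree greater than $e^{u(y)}$ have sum of modulus at most $1$ on $|z|\le e^y$.

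Let $C$ be the constant of Theorem \ref{thm_continuum} for $\eps=1$, and put
\[
e(y)=\frac{2+C\sigma(u(y))}y .
\]
By (1), $e(y)\to0$. Apply Theorem \ref{thm_continuum} to the terms of degrees from $1$ to $e^{u(y)}$. If $y$ is large and $x\le(1-e(y))y$, we find that
\begin{equation}\label{loss}
\log\max|f|\ge\varphi\big((1-e(y))y\big)
\end{equation}
on every path that crosses $\{e^x\le|z|\le e^y\}$.

Let $R$ be large, $y_0=4x_0$ and $y_{n+1}=\varphi((1-e(y_n))y_n)$. Then $y_{n+1}\ge\varphi(y_n/2)\ge4y_n$. We claim that $\sum_ne(y_n)\le1/2$.

Write $u_n=u(y_n)$, and call $n$ \emph{exceptional} if $u_n>\sqrt{y_n}$. For the other indices, $e(y_n)=O(y_n^{-1/2})$. If $n$ is exceptional and $T_k\le u_n<T_{k+1}$, then $e(y_n)\le2/y_n+2\mu Ca_k$. Moreover,
\[
y_{n+2}\ge\varphi(2y_n)\ge e^{u_n}/2,
\]
so $u_{n'}\ge e^{u_n/3}$ for every exceptional $n'\ge n+2$. Two such jumps lead beyond $e^{u_n}$. Hence each $k$ arises from at most four exceptional indices. The least $k$ that arises tends to infinity with $R$, so the claim follows from (1).

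By Proposition \ref{prop_RS}(4) and induction,
\[
\frac{y_{n+1}}{x_{n+1}}\ge(1-e(y_n))\frac{y_n}{x_n}\ge4\prod_{m\le n}(1-e(y_m))\ge2 .
\]
Thus \eqref{loss} allows us to apply Lemma \ref{lem_nest} with $S_n=e^{y_n}$. This proves (2), and the Fatou components are bounded by Proposition \ref{prop_RS}(2).

\emph{Necessity.} Assume that $\sum a_k=\infty$. Since $a_k$ is subadditive in $P$, we may assume that all elements of $P$ have the same parity. Choose $k_1<k_2<\dots$ with $k_1$ large and
\[
k_{j+1}\ge k_j+6,\qquad a_{k_j}\ge2^{-k_j},\qquad\sum_ja_{k_j}=\infty .
\]
Choose $u_j\in[T_{k_j},T_{k_j+1})$ with $\sigma(u_j)\ge a_{k_j}u_j/2$.

The elements of $P$ up to $T_{k_j}$ contribute at most $1+T_{k_j-1}$ to $\sigma(u_j)$, a negligible part. So $P\cap(T_{k_j},e^{u_j}]$ contains consecutive elements $t_j<t_j'\le2t_j$. Take the last such pair. The elements of this set from $t_j$ on have reciprocal sum at most $3/t_j$. Hence $I_j=P\cap(T_{k_j},t_j)$ satisfies
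\[
a_{k_j}u_j/4\le s_j:=\sum_{\mu\in I_j}1/\mu\le u_j .
\]

\emph{Step 1: a comparison sequence.} Put $Y_1=8u_1$ and $W_1=4Y_1$. Given $W_j\le T_{k_j+3}$, choose integers $m_j\ge1$ and $n_j\ge0$ such that
\[
Y_{j+1}:=W_j\,t_j^{m_j}(t_j')^{n_j}\in[8u_{j+1},16u_{j+1}].
\]
To see that this is possible, let $N$ be the largest integer with $W_jt_j^N\le8u_{j+1}$. Since $u_{j+1}\ge T_{k_j+6}$ and $t_j\le T_{k_j+2}$, we have $N>t_j^2+1$. So $(t_j'/t_j)^{N-1}\ge t_j$. Replace factors $t_j$ by $t_j'$ one at a time. The product passes $8u_{j+1}$ within $N-1$ steps, and each step at most doubles it. Now put
\[
Z_j=W_jt_j^{m_j-1},\qquad W_{j+1}=t_j'(Y_{j+1}-s_{j+1}).
\]
Then $t_j'Y_{j+1}/2\le W_{j+1}\le T_{k_{j+1}+3}$, and the construction continues.

Define an increasing sequence $(w_m)$ with $w_0=W_1$ as follows. A term $w\in[W_j,Z_j]$ is followed by $t_jw$. A term $w\in(Z_j,Y_{j+1})$ is followed by $t_j'w$. The term $Y_{j+1}$ is followed by $W_{j+1}$.

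\emph{Step 2: the function.} Let $f_0=0$. To pass from $f_{j-1}$ to $f_j$, first replace each monomial $z^\lambda$ in $f_{j-1}$ by the polynomial $q_\lambda$ of Lemma \ref{lem_mask}, with $I=I_j$ and $Y=Y_j$. Then add
\[
e^{-2t_jY_j}z^{t_j}+e^{-2t_j'Z_j}z^{t_j'}.
\]
Existing coefficients do not change. In the replacement we have $\lambda\le\mu/8$ and $2s_j+4\le3Y_j/8$. By induction, every coefficient introduced at stage $j$ satisfies
\[
|c_p|\le e^{-pY_j/2}\le p^{-4p},
\]
and $\sum|c_p|\le1/4$. So $f=\lim f_j$ belongs to $\EE(P)$ and has order at most $1/4$. It is real on $\R$, and $|f(-x)|=|f(x)|$.

On $|z|\le e^{Z_j}$, the terms of degree greater than $t_j$ contribute at most $1/2$. On $|z|\le e^{Y_{j+1}}$, the same is true of the terms of degree at least $t_{j+1}$. We use the first fact if $w_m\le Z_j$, and the second together with Lemma \ref{lem_mask} if $Z_j<w_m\le Y_{j+1}$. In both cases,
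\begin{equation}\label{upper}
x\in\R,\ |x|\le e^{w_m}\quad\Longrightarrow\quad|f(x)|\le e^{w_{m+1}}.
\end{equation}
On the other hand, Cauchy's estimates give
\begin{equation}\label{lower}
\varphi(x)\ge t_j(x-2Y_j),\qquad\varphi(x)\ge t_j'(x-2Z_j).
\end{equation}

\emph{Step 3: the maximum modulus overtakes the sequence.} Put $\eps_m=2Y_j/w_m$ if $w_m\in[W_j,Z_j]$, and $\eps_m=2Z_j/w_m$ if $w_m\in(Z_j,Y_{j+1}]$. Let $E_m=\sum_{l\ge m}\eps_l$. Summing geometric series, we find that $E_m\le18/t_j$ when $w_m=t_jW_j$.

If $x/w_m>E_m$, then \eqref{lower} gives
\[
\frac{\varphi(x)}{w_{m+1}}-E_{m+1}\ge G_m\left(\frac x{w_m}-E_m\right).
\]
Here $G_m=(1-s_j/Y_j)^{-1}\ge1+a_{k_j}/64$ if $w_m=Y_j$, and $G_m=1$ otherwise. Thus $\prod G_m=\infty$.

Call an integer $d$ \emph{good} if $x_n/w_{n+d}\to\infty$. We have just shown that $m-n$ is good whenever $x_n/w_m>E_m$. Since $x_n\to\infty$, some integer is good.

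Let $d$ be good. Take a large $j$ and the index $n$ with $w_{n+d}=Y_j$. Then $x_n\ge4Y_j$, so $x_{n+1}\ge2t_jY_j$ by \eqref{lower}. Also $w_{n+d+2}=t_jW_j\le t_jt_{j-1}'Y_j$. Therefore
\[
\frac{x_{n+1}}{w_{n+d+2}}\ge\frac2{t_{j-1}'}>\frac{18}{t_j}\ge E_{n+d+2},
\]
and $d+1$ is good. So all large integers are good.

Finally, let $x\in\R$, and choose a good $d\ge0$ with $|x|\le e^{w_d}$. By \eqref{upper}, $|f^n(x)|\le e^{w_{n+d}}<M^n(R)$ for large $n$. Hence $A_R(f)$ misses $\R$ and is not a spider's web.
\end{proof}

Let $k(n)$ be defined by $T_{k(n)}\le n<T_{k(n)+1}$. This function grows more slowly than any fixed iterate of the logarithm.

\begin{cor}\label{cor_fabry}
If $f$ has finite order and $p_n\ge n\,k(n)^{1+\eps}$ for some $\eps>0$ and all large $n$, then $A_R(f)$ is a spider's web and all Fatou components of $f$ are bounded. On the other hand, there is a function of finite order with Fabry gaps for which $A_R(f)$ is not a spider's web.
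\end{cor}

\begin{proof}
In the first case $a_k=O(k^{-1-\eps})$. For $P=\{n\,k(n):n\ge3\}$, we have Fabry gaps and $a_k\ge c/k$ for some $c>0$ and all large $k$. Apply Theorem \ref{thm_finite}.
\end{proof}

We have not shown that $\sum a_k<\infty$ is necessary for the boundedness of Fatou components in finite order. The examples in Theorem \ref{thm_finite} rule out only the spider's web.

\end{document}
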